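\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,d}

\title{Short proofs for nice recurrence and van der Corput sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farhangi and Rodr\'iguez Mart\'in that, in any countably infinite group, the sets of nice recurrence, the sets of ergodic nice recurrence and the nice van der Corput (vdC) sets coincide.
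The ergodic counterexample that the theorem calls for is written down directly, as the product of a Euclidean ball and a Gaussian half-space.
We need no ergodic realization of positive-definite functions, no truncation and no Bernoulli extension.
We also shorten their proofs that nice recurrence is partition regular, that vdC sets are sets of operatorial recurrence, and that all nontrivial compact metrizable groups define the same vdC sets.
\end{abstract}

\section{Introduction}

Furstenberg's correspondence principle \cite{Fur} turns questions about differences in dense sets of integers into questions about return times in measure-preserving systems.
If one asks for returns that are almost as large as independence would give, one arrives at a notion of Bergelson \cite{Ber}.
A set $R\subseteq\mathbb N$ is a \textbf{set of nice recurrence} if
\[
\sup_{r\in R}\mu(A\cap T^{-r}A)\geq\mu(A)^2
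\]
for all probability measure-preserving systems $(X,\mathscr B,\mu,T)$ and all $A\in\mathscr B$.
It is a \textbf{set of ergodic nice recurrence} if this holds in all ergodic systems.
Moreira \cite{Mor} and Fish and Skinner \cite{FS} asked whether the two notions agree.
The difficulty is that different ergodic components may favour different $r$.
Bergelson and Lesigne \cite{BL} asked how nice recurrence is related to their \textbf{nice vdC sets}, for which indicator functions are replaced by bounded complex functions.

Farhangi and Rodr\'iguez Mart\'in answered both questions with one theorem \cite[Theorem~2.2]{FRM}.
In any countably infinite group, each of the three properties fails for $R$ exactly when some real positive-definite function $\varphi$ has $\sup_R\varphi<0$.
Related criteria for nice recurrence had been found by Zelada \cite[Appendix~B]{Zel} for abelian groups and by Chapman \cite[Lemma~2]{Cha} for $\mathbb N$.
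Our main purpose is to give a simpler proof of the full theorem, which is Theorem~\ref{thm:main} below.

The work lies in passing from $\varphi$ to a set in an \emph{ergodic} system.
In \cite{FRM} this starts from a theorem of Farhangi and Tucker-Drob \cite[Theorem~2.8]{FTD}, which realizes $\varphi$ as the correlation function of an $L^2$ function in an ergodic system.
That theorem splits $\varphi$ into a weakly mixing part and a compact part.
It realizes the first in a Gaussian system, and the second by a convolution square root on a compact group.
The resulting function is then truncated, centred, and converted into a set in a Bernoulli extension.

We keep the splitting and the Gaussian system, and dispense with the square root and with every later step.
The new observation is that \emph{the compact part never has to be realized}.
At the times $r$ when it is substantially negative, a ball in a finite-dimensional space is moved off itself.
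At the other times in $R$, a Gaussian half-space returns with a measure that is an arbitrarily small multiple of the square of its own.
So the product of the ball and the half-space is already a counterexample.
The half-space estimate itself is known.
It underlies the rounding method of Karger, Motwani and Sudan \cite[Section~7]{KMS}, and Farhangi \cite[Proposition~4.1]{Far} has used it to obstruct nice recurrence in $\mathbb Z$, in systems that need not be ergodic.

The other results of \cite{FRM} can be shortened as well.
Partition regularity of nice recurrence was proved by Chapman \cite{Cha} and in \cite[Theorem~3.3]{FRM} by constructing a suitable polynomial of large degree.
In Theorem~\ref{thm:partition} an exponential replaces the polynomial and handles all colours at once.
The proof that vdC sets are sets of operatorial recurrence \cite[Theorem~5.3]{FRM} uses the sign of a Gaussian variable, Sheppard's formula and an added fixed point.
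In Theorem~\ref{thm:op} we use a sine plus a constant.
This in turn removes two lemmas from the answer \cite[Theorem~4.6]{FRM} to the question of Peres \cite{Per} and of Kelly and L\^e \cite{KL} on compact groups.
We have no simplification of the final passage from systems to sequences, which we recall in Corollary~\ref{cor:seq}.

\medskip
\noindent\textbf{Organization:}
Section~\ref{sec:nice} contains the whole proof of the main theorem.
Section~\ref{sec:partition} treats partition regularity, Section~\ref{sec:op} operatorial recurrence, and Section~\ref{sec:compact} compact groups.

\medskip
\noindent\textbf{AI use acknowledgement:}
This paper, including its proofs, was written by an AI system.

\section{Characterizations of nice recurrence}\label{sec:nice}

From now on $G$ is a countably infinite group with identity $e$.
An m.p.s.\ $(X,\mu,T)$ is a measure-preserving action $(T_g)_{g\in G}$ on a standard probability space.
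Its Koopman representation is $f\mapsto f\circ T_g^{-1}$.
We write orthogonal actions on real Hilbert spaces as $(g,a)\mapsto ga$.

\subsection{Preliminaries}

We use three classical facts.
\begin{itemize}
\item \emph{The GNS construction.}
Every real-valued positive-definite function on $G$ has the form $g\mapsto\langle g\xi,\xi\rangle$ for an orthogonal action on a separable real Hilbert space.

\item \emph{The ergodic decomposition} \cite{Var}.
Every invariant probability measure for a Borel action of $G$ on a standard Borel space is an integral of ergodic invariant probability measures.

\item \emph{The Gaussian system} (see \cite{KeLi} and \cite[Chapter~2]{Jan}).
For every orthogonal action on a separable real Hilbert space $W$ there are an m.p.s.\ $(\Omega,\PP,S)$ and a linear map $a\mapsto Z_a$ from $W$ to $L^2(\Omega)$ such that $Z_a$ is centred normal of variance $\|a\|^2$, $Z_a\circ S_g^{-1}=Z_{ga}$, and the functions $\exp(Z_a)$ span a dense subspace of $L^2(\Omega)$.
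In particular, $\E\exp(Z_a)=\exp(\|a\|^2/2)$.
\end{itemize}

The next lemma is the standard weak mixing criterion for Gaussian systems (see \cite[Chapter~2]{KeLi}).
We include the usual proof.

\begin{lemma}\label{lem:wm}
If $W$ has no nonzero finite-dimensional invariant subspace, then the product of its Gaussian system $\Omega$ with any ergodic m.p.s.\ $Y$ is ergodic.
\end{lemma}

\begin{proof}
We work over $\R$.
The functions $E_a=\exp(Z_a-\|a\|^2/2)-1$ span a dense subspace of the space $L^2_0(\Omega)$ of mean-zero functions, and $\langle E_a,E_b\rangle=\exp(\langle a,b\rangle)-1$.
Hence $E_a\mapsto(a^{\otimes n}/\sqrt{n!})_{n\geq1}$ extends to an equivariant isometry of $L^2_0(\Omega)$ into $W\otimes L$, where $L=\bigoplus_{n\geq0}W^{\otimes n}$.

Let $F\in L^2(Y\times\Omega)$ be invariant.
Its integral over $\Omega$ is an invariant function on $Y$, hence a constant $c$.
So $F-c$ is an invariant vector of $L^2_0(\Omega)\otimes L^2(Y)\subseteq W\otimes L\otimes L^2(Y)$, that is, an equivariant Hilbert--Schmidt operator $B\colon L\otimes L^2(Y)\to W$.
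The eigenspaces of the compact self-adjoint operator $BB^*$ for nonzero eigenvalues are finite-dimensional invariant subspaces of $W$.
Thus $B=0$ and $F=c$.
\end{proof}

\subsection{A ball times a half-space}

\begin{proposition}\label{prop:key}
Let $R\subseteq G$ be nonempty, and let $\varphi\colon G\to\R$ be positive definite with $\sup_R\varphi<0$.
For every $\delta>0$ there are an ergodic m.p.s.\ $(X,\mu,T)$ and a set $C$ of positive measure such that
\[
\mu(C\cap T_rC)\leq\delta\,\mu(C)^2\qquad\text{for all }r\in R.
\]
\end{proposition}

\begin{proof}
Rescale $\varphi$ so that $\varphi\leq-2$ on $R$, and write $\varphi(g)=\langle g\xi,\xi\rangle$ in a separable real Hilbert space $\mathcal H$.
The union $\mathcal H_0$ of the finite-dimensional invariant subspaces is an invariant linear subspace, and $W=\mathcal H_0^\perp$ satisfies the hypothesis of Lemma~\ref{lem:wm}.
The space $\mathcal H_0+W$ is dense in $\mathcal H$, and $\eta\mapsto\langle r\eta,\eta\rangle$ is continuous uniformly in $r$.
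Approximating $\xi$ by a sum $v+w$, we find a finite-dimensional invariant subspace $V$ and vectors $v\in V$, $w\in W$ with
\begin{equation}\label{eq:split}
\langle rv,v\rangle+\langle rw,w\rangle\leq-1\qquad\text{for all }r\in R.
\end{equation}

Let $(\Omega,\PP,S)$ be the Gaussian system of $W$.
For $t>0$ put
\[
U=\{y\in V:\|y-v\|<\tfrac12\},\qquad
A=\{Z_w\geq t\|w\|^2\}\subseteq\Omega,\qquad
C=U\times A.
\]
The standard normal distribution on $V$ is invariant and gives $U$ positive mass, so it has an ergodic component $\nu$ with $\nu(U)>0$.
By Lemma~\ref{lem:wm}, the diagonal action $T$ on $X=V\times\Omega$ is ergodic for $\mu=\nu\times\PP$.
Integrating the standard normal density over $[t\|w\|,t\|w\|+1]$ gives
\begin{equation}\label{eq:lower}
\PP(A)\geq\tfrac13\exp\bigl(-\tfrac12(t\|w\|+1)^2\bigr),
\end{equation}
which is trivially true also when $w=0$.
In particular $\mu(C)>0$.

Let $r\in R$.
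If $\langle rv,v\rangle\leq-\frac12$, then $\|rv-v\|\geq1$, so $U\cap rU$ and $C\cap T_rC$ are empty.
Otherwise $\langle rw,w\rangle\leq-\frac12$ by \eqref{eq:split}.
On $A\cap S_rA$ we have $Z_{w+rw}\geq2t\|w\|^2$, so Markov's inequality for $\exp(tZ_{w+rw})$ gives
\[
\PP(A\cap S_rA)
\leq\exp\bigl(\tfrac12t^2\|w+rw\|^2-2t^2\|w\|^2\bigr)
\leq\exp\bigl(-t^2\|w\|^2-\tfrac12t^2\bigr).
\]
Combining this with \eqref{eq:lower}, we have in both cases
\[
\frac{\mu(C\cap T_rC)}{\mu(C)^2}\leq\frac{9}{\nu(U)}\exp\bigl(1+2t\|w\|-\tfrac12t^2\bigr).
\]
The right side does not depend on $r$ and tends to $0$ as $t\to\infty$.
\end{proof}

The main theorem follows at once.
For a unitary representation $\pi$, we write $P$ for the orthogonal projection onto its invariant vectors.

\begin{theorem}[{\cite[Theorem~2.2]{FRM}}]\label{thm:main}
For a nonempty set $R\subseteq G$, conditions \textup{a)--e)} are equivalent.
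\begin{enumerate}[label=\textup{\alph*)}]
\item (Nice recurrence) $\sup_{r\in R}\mu(A\cap T_r^{-1}A)\geq\mu(A)^2$ for each measurable set $A$ in each m.p.s.
\item (Ergodic nice recurrence) The inequality in \textup{a)} holds whenever the m.p.s.\ is ergodic.
\item (Nice operatorial recurrence) $\sup_{r\in R}|\langle\pi(r)f,f\rangle|\geq\|Pf\|^2$ for each vector $f$ in each unitary representation $\pi$ of $G$.
\item No positive-definite function $\varphi\colon G\to\R$ has $\sup_R\varphi<0$.
\item (Nice vdC) In each m.p.s., each $f\in L^\infty(X,\mu)$ satisfies
\[
\sup_{r\in R}\left|\int_Xf(T_{r^{-1}}x)\overline{f(x)}\dd\mu(x)\right|\geq\left|\int_Xf\dd\mu\right|^2.
\]
\end{enumerate}
For abelian $G$, the following condition may be added to the list.
\begin{enumerate}[resume,label=\textup{\alph*)}]
\item (Nice FC$^+$) $\sup_{r\in R}|\widehat\tau(r)|\geq\tau(\{1_{\widehat G}\})$ for each probability measure $\tau$ on $\widehat G$.
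\end{enumerate}
\end{theorem}

\begin{proof}
Trivially a)$\Rightarrow$b).
Since $\mu(C\cap T_r^{-1}C)=\mu(C\cap T_rC)$, Proposition~\ref{prop:key} with $\delta=\frac12$ gives b)$\Rightarrow$d).

The cycle is closed in the routine way, as in \cite{FRM}.
For d)$\Rightarrow$c), put $f_0=f-Pf$ and apply d) to the positive-definite function
\[
g\longmapsto\operatorname{Re}\langle\pi(g)f_0,f_0\rangle=\operatorname{Re}\langle\pi(g)f,f\rangle-\|Pf\|^2.
\]
For c)$\Rightarrow$e), use the Koopman representation, where $\|Pf\|\geq|\langle Pf,1\rangle|=|\int f\dd\mu|$.
For e)$\Rightarrow$a), take $f=1_A$.

Now let $G$ be abelian.
Given $\tau$, let $G$ act on $L^2(\widehat G,\tau)$ by $(\pi(g)F)(\chi)=\chi(g)F(\chi)$.
The invariant vectors are those supported on $\{1_{\widehat G}\}$, so the vector $f=1$ satisfies
\[
\langle\pi(g)f,f\rangle=\widehat\tau(g)\quad(g\in G),\qquad\|Pf\|^2=\tau(\{1_{\widehat G}\}).
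\]
Conversely, by the spectral theorem, any unit vector $f$ in any unitary representation satisfies these identities for some probability measure $\tau$.
Hence c)$\Leftrightarrow$f).
\end{proof}

\begin{remark}
The half-space alone would not suffice.
The Gaussian system of $\mathcal H$ is not ergodic when $\mathcal H_0\neq0$, and $\mathcal H_0$ cannot be discarded: the odd integers are not a set of recurrence, yet they satisfy the inequality in a) in every weakly mixing system.
The ball costs a factor $1/\nu(U)$ over which we have no control.
This does no harm, because $t$ is chosen last.
\end{remark}

\section{Partition regularity of nice recurrence}\label{sec:partition}

Positive-definite functions are closed under sums, products, nonnegative multiples and pointwise limits, and hence under $\varphi\mapsto\exp\varphi$.
Like \cite{Cha} and \cite{FRM}, we use such closure properties to merge the obstructions for the separate colours.

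\begin{theorem}[\cite{Cha,FRM}]\label{thm:partition}
If $R_1\cup\dots\cup R_m\subseteq G$ is a set of nice recurrence (equivalently, a nice vdC set), then so is some $R_i$.
\end{theorem}

\begin{proof}
Discard any empty $R_i$, and suppose that no $R_i$ is a set of nice recurrence.
By Theorem~\ref{thm:main} and rescaling, there are real positive-definite functions $\varphi_i$ with $\varphi_i\leq-m$ on $R_i$.
The function
\[
\varphi=\sum_i\varphi_i\exp\Bigl(\sum_{j\neq i}\varphi_j\Bigr)
=\exp\Bigl(\sum_j\varphi_j\Bigr)\cdot\sum_i\varphi_i\exp(-\varphi_i)
\]
is positive definite, by the first expression.
As $x\exp(-x)\leq\min(x,1)$ for all real $x$, the last sum is at most $-m+(m-1)=-1$ on $\bigcup_iR_i$.
Since $|\varphi_j|\leq\varphi_j(e)$, we get $\varphi\leq-\exp(-\sum_j\varphi_j(e))$ on $\bigcup_iR_i$.
This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Operatorial recurrence of vdC sets}\label{sec:op}

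Following \cite{Rod}, call $H\subseteq G$ a \textbf{vdC set} if, in each m.p.s., each $f\in L^\infty(X,\mu)$ satisfies
\begin{equation}\label{eq:vdc}
\langle f\circ T_h,f\rangle=0\text{ for all }h\in H
\quad\Longrightarrow\quad\int_Xf\dd\mu=0.
\end{equation}
Call $H$ a \textbf{set of operatorial recurrence} if, in each unitary representation $\pi$, the conditions $\langle\pi(h)f,f\rangle=0$ for $h\in H$ force $Pf=0$.

\begin{theorem}[{\cite[Theorem~5.3]{FRM}}]\label{thm:op}
For a nonempty set $H\subseteq G$, conditions \textup{a)--d)} are equivalent.
\begin{enumerate}[label=\textup{\alph*)}]
\item $H$ is a set of operatorial recurrence.
\item In each m.p.s., \eqref{eq:vdc} holds for all $f\in L^2(X,\mu)$.
\item $H$ is a vdC set.
\item No positive-definite function $\varphi\colon G\to\C$ is equal to a negative constant on $H$.
\end{enumerate}
If they fail, then \eqref{eq:vdc} fails for a bounded real-valued function.
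\end{theorem}

\begin{proof}
The Koopman representation gives a)$\Rightarrow$b), and b)$\Rightarrow$c) is trivial.
If a) fails for $f$ and we put $f_0=f-Pf$, then $\langle\pi(h)f_0,f_0\rangle=-\|Pf\|^2<0$ on $H$.
Thus d)$\Rightarrow$a).

Suppose that d) fails.
After taking the real part and rescaling, we have $\varphi=-1$ on $H$ and $\varphi(g)=\langle g\xi,\xi\rangle$ in a separable real Hilbert space.
We work in the Gaussian system of this space.
From $2\sin x\sin y=\cos(x-y)-\cos(x+y)$ and $\E\cos Z_a=\exp(-\|a\|^2/2)$ we obtain
\[
\E(\sin Z_{g\xi}\,\sin Z_\xi)=\exp(-\varphi(e))\sinh\varphi(g).
\]
On $H$ this is a negative constant, say $-c^2$ with $c>0$.
Since $\E\sin Z_\xi=0$, the bounded real function $f=c+\sin Z_\xi$ has mean $c$ and violates \eqref{eq:vdc}.
So c) fails.
\end{proof}

\section{Van der Corput sets for compact groups}\label{sec:compact}

Fix a nontrivial compact metrizable group $K$ with Haar probability measure $m_K$.

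\begin{definition}[\cite{FRM}]
A set $H\subseteq G$ is \emph{measure-theoretic $(K,G)$-vdC} if, in each m.p.s., a measurable map $F\colon X\to K$ has law $m_K$ as soon as $(F\circ T_h)F^{-1}$ has law $m_K$ for all $h\in H$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.6]{FRM}}]\label{thm:compact}
The measure-theoretic $(K,G)$-vdC sets are exactly the vdC sets.
\end{theorem}

\begin{proof}
The empty set has neither property, so let $H$ be nonempty.
Suppose that $H$ is vdC and that $(F\circ T_h)F^{-1}$ has law $m_K$ for all $h\in H$.
Let $\rho$ be a nontrivial irreducible unitary representation of $K$.
View $f=\rho\circ F$ in the Hilbert space of matrix-valued functions on $X$ with inner product $\int\operatorname{tr}(f_1f_2^*)\dd\mu$.
Then $\langle f\circ T_h,f\rangle=\int_K\operatorname{tr}\rho\dd m_K=0$ for $h\in H$.
By Theorem~\ref{thm:op}, $f$ is orthogonal to all invariant functions, in particular to the constant matrices.
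So $\int\rho\circ F\dd\mu=0$ for every such $\rho$, and $F$ has law $m_K$ by the Peter--Weyl theorem.

For the converse we use the construction of \cite{FRM}, without their reduction to $\pm1$-valued functions.
If $H$ is not vdC, then $e\notin H$, and Theorem~\ref{thm:op} gives an m.p.s.\ and a function $u\colon X\to[-1,1]$ with mean $c\neq0$ and $\langle u\circ T_h,u\rangle=0$ for $h\in H$.
Let $\psi=1_B-m_K(B)$, where $B\subseteq K$ is a Borel set with $0<m_K(B)<1$.
Define a measure on $X\times K^G$ by drawing $x$ from $\mu$, and then drawing the coordinates $k_g$ independently from the laws $(1+u(T_gx)\psi)\,m_K$.
This measure is invariant under the action $(x,(k_g)_g)\mapsto(T_hx,(k_{gh})_g)$ of $G$.

The map $F=k_e$ has density $1+c\psi$, so its law is not $m_K$.
For $h\in H$, the pair $(k_h,k_e)$ has density
\[
\int_X\bigl(1+u(T_hx)\psi(k)\bigr)\bigl(1+u(x)\psi(l)\bigr)\dd\mu(x)=1+c\psi(k)+c\psi(l)
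\]
at $(k,l)$.
Under $m_K\times m_K$, the variable $kl^{-1}$ has law $m_K$, is independent of $k$, and is independent of $l$.
As $\psi$ has mean zero, the last two terms contribute nothing to the law of $k_hk_e^{-1}$, which is therefore $m_K$.
\end{proof}

We finish with the formulation in terms of sequences.
The deduction is that of \cite[Theorem~4.8]{FRM}.
Given a left F\o lner sequence $(\Phi_n)$ in $G$, call $(x_g)_{g\in G}$ \textbf{uniformly distributed (u.d.)} in $K$ if $|\Phi_n|^{-1}\sum_{g\in\Phi_n}\delta_{x_g}\to m_K$ weakly.

\begin{corollary}\label{cor:seq}
Let $G$ be amenable, with a left F\o lner sequence $(\Phi_n)$.
Then $H\subseteq G$ fails to be vdC if and only if there is a sequence $(x_g)_g$ in $K$ which is not u.d., although $(x_{hg}x_g^{-1})_g$ is u.d.\ for all $h\in H$.
\end{corollary}

\begin{proof}
Given such a sequence, average the point masses at $(x_{ag})_{a\in G}\in K^G$ over $g\in\Phi_n$.
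Every weak limit point of these averages is shift invariant and gives $k_hk_e^{-1}$ the law $m_K$ for all $h\in H$.
At least one of them does not give $k_e$ the law $m_K$.
By Theorem~\ref{thm:compact}, $H$ is not vdC.

If $H$ is not vdC, take a counterexample $F\colon X\to K$ from Theorem~\ref{thm:compact}.
There is a continuous surjection $q$ from the Cantor set $D\subseteq\R$ onto $K$, and it has a Borel section \cite{Kec}.
So $F=q\circ f$ for a measurable $f\colon X\to D$.
The inverse correspondence principle \cite[Theorem~2.7]{Rod} supplies $(z_g)_{g\in G}$ in $D$ such that
\[
\frac1{|\Phi_n|}\sum_{g\in\Phi_n}p(z_{hg},z_g)\longrightarrow\int_Xp(f(T_hx),f(x))\dd\mu(x)
\qquad\text{for all }h\in G,\ p\in C(D^2).
\]
Then $x_g=q(z_g)$ is the required sequence.
\end{proof}

\end{document}
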